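\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\done}{\hfill$\blacksquare$\bigbreak}
\newcommand{\step}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent\ignorespaces}
\newcommand{\OO}{\mathcal{O}}

\title{A nearly optimal count of induced paths\\ in graphs without anticomplete cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is {\em $s\OO$-free} if among any $s$ of its cycles, some two intersect or are joined by an edge.
Nguyen, Scott and Seymour proved that, for fixed $s$, such graphs have polynomially many induced paths;
their proof gives a polynomial whose degree is superexponential in $s$.

We show that the degree can be taken to be $O(s\log s)$, and that it must be at least $4s-2$.
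It follows that one can test whether an $n$-vertex graph is $s\OO$-free in time $f(s)n^{O(s\log s)}$,
while time $f(s)n^{o(s)}$ would contradict the exponential time hypothesis. If a fixed complete bipartite
subgraph is also excluded, the degree is $\Theta(s)$.

The main step concerns $s\OO$-free graphs with a linear order on their vertices: we prove that all large complete
bipartite subgraphs can be destroyed by deleting $O(s\log s)$ vertices together with their later neighbours.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, $|G|$ is the number of vertices of $G$, and logarithms are to base two.
Two sets of vertices, or two subgraphs, are {\em anticomplete} if they share no vertex and no edge joins them.
A graph is {\em $s\OO$-free} if it does not have $s$ pairwise anticomplete cycles.
Nguyen, Scott and Seymour~\cite{NSS}, settling a conjecture of Le, proved:

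\begin{thm}\label{old}
For each $s\ge 1$, the number of induced paths in an $s\OO$-free graph $G$ is at most $|G|^{c}$, where $c$ depends only on $s$.
\end{thm}

The value of $c$ that comes out of their argument grows at least as fast as $(s!)^2$.
Much has been learnt about these graphs since then. Ahn, Gollin, Huynh and Kwon~\cite{AGHK} showed that the closed
neighbourhoods of some $O(s\log s)$ vertices meet every cycle, and there are now analogous theorems for long holes and
thetas~\cite{CMPRR} and for planar minors~\cite{CRT}. These theorems do not count induced paths, and we know of
no improvement to the exponent in \ref{old}. Our main result determines that exponent up to a factor of order $\log s$:

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. For every $s\ge 2$ there exists $K$ such that every
$s\OO$-free graph $G$ has at most $K|G|^{Cs\log s}$ induced paths.
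\end{thm}

\begin{thm}\label{lower}
For every $s\ge 1$ there exists $\varepsilon>0$ such that there are arbitrarily large $s\OO$-free graphs $G$ with at least
$\varepsilon|G|^{4s-2}$ induced paths, and arbitrarily large $s\OO$-free graphs $G$ with no cycle of length four and
at least $\varepsilon|G|^{2s}$ induced paths.
\end{thm}

The logarithm in \ref{main} is caused by {\em $4$-cycles} (cycles of length four, induced or not).
Let $\nu(G)$ be the largest number of pairwise anticomplete $4$-cycles in $G$; so $\nu(G)<s$ if $G$ is $s\OO$-free.
Let us say $G$ is {\em $t$-sparse} if it has no $K_{t,t}$ subgraph. We will prove the following, which contains \ref{main}.

\begin{thm}\label{precise}
For all integers $s>k\ge 0$ there exists $K$ such that every $s\OO$-free graph $G$ with $\nu(G)\le k$ has at most
$K|G|^{d}$ induced paths, where
$$d=2120s+280k\lceil\log(k+1)\rceil+3.$$
Moreover, for all $s,t\ge 1$ there exists $K$ such that every $t$-sparse $s\OO$-free graph $G$ has at most
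$K|G|^{2120s+3}$ induced paths.
\end{thm}

By \ref{lower}, the exponent has the right order when $k=O(s/\log s)$, and for $t$-sparse graphs with $t\ge2$.
We have not been able to remove the logarithm in general. We make no attempt to optimize the numerical
constants, or to estimate $K$.

The original purpose of \ref{old} was to recognize $s\OO$-free graphs, and here too we get a nearly optimal exponent:

\begin{thm}\label{alg}
There is an algorithm that, given a graph $G$ and $s\ge 2$, finds $s$ pairwise anticomplete cycles of $G$ or decides that
there are none, in time $f(s)|G|^{O(s\log s)}$ for some function $f$. Unless the exponential time hypothesis fails, this
cannot be done in time $f(s)|G|^{o(s)}$ for any function $f$.
\end{thm}

A set of vertices is {\em cycle-hitting} if deleting it leaves a forest. As in~\cite{NSS}, we need a theorem of
Bonamy, Bonnet, D\'epr\'es, Esperet, Geniet, Hilaire, Thomass\'e and Wesolek~\cite{Bonamy}:

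\begin{thm}\label{bonamy}
For all $s,t\ge 1$ there exists $c$ such that every non-null $t$-sparse $s\OO$-free graph $G$ has a cycle-hitting set of
size at most $c\log|G|$.
\end{thm}

The constant $c$ would end up in our exponent, so we first use \ref{bonamy} to strengthen itself:

\begin{thm}\label{sharp}
For all $s,t\ge 1$ there exists $K$ such that every non-null $t$-sparse $s\OO$-free graph $G$ has a cycle-hitting set of
size at most $800s\log|G|+K$.
\end{thm}

Here is an outline of the proof of \ref{precise}. We think of describing an induced path $P$ to someone who will
rebuild it from one end, and we may name only $O(s\log s)$ vertices. An argument of Le, presented in~\cite{NSS}, cuts
$P$ into at most $s$ segments, each lying in a graph with no $4$-cycle that is determined by the preceding part of $P$ and a few
named vertices. Each of these graphs might have $|G|^{\Omega(s)}$ induced paths, so treating the segments separately leads
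to an exponent that is at best quadratic in $s$. To do better we must treat them together.

We order $V(G)$ so that the longer a vertex stays anticomplete to the growing path, the earlier it comes. Le's graphs then
correspond to intervals of this order. We show that two consecutive sparse intervals can be merged into one, by naming a
number of vertices proportional to the number of anticomplete $4$-cycles in their union. These $4$-cycles can be kept
anticomplete from one pair of intervals to the next, so halving the number of intervals costs only $O(s)$ vertices.
After $\lceil\log s\rceil$ rounds, all the choices for all the segments lie in a single sparse graph.

Next we reduce the cycle rank of this graph to $O(\log^3|G|)$, by deleting the closed neighbourhoods of $O(s)$ vertices of $P$,
and a set $D$ of $O(s\log|G|)$ vertices not in $P$. We cannot afford to name the vertices of $D$. But whenever the part of the
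graph in view has large cycle rank, a suitably chosen random vertex lies in $D$ with probability at least $1/4$; and so the
members of $D$ that matter can all be guessed, with probability $|G|^{-O(s)}$.

\section{Forests and cycle rank}

For $X\subseteq V(G)$, we write $N(X)$ for the set of vertices with a neighbour in $X$, and $N[X]=X\cup N(X)$.
We use Tur\'an's theorem in the form that a graph with $m\ge1$ vertices and $e$ edges has a stable set of size at least $m^2/(m+2e)$.

Our first lemma is a version of two results of~\cite{NSS}.

\begin{thm}\label{forest}
Let $F$ be a forest, let $s\ge 1$, and let $R=4s^2$.
\begin{itemize}
\item If $\mathcal{Q}$ is a set of paths of $F$, no $R$ of them pairwise anticomplete, then some set of at most $2R$ vertices
meets every member of $\mathcal{Q}$.
\item If each of $\mathcal{Q}_1,\ldots,\mathcal{Q}_s$ is a set of $R$ pairwise anticomplete paths of $F$, then we can choose two
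members of each, such that the $2s$ chosen paths are pairwise anticomplete.
\end{itemize}
\end{thm}
\Proof
Root each component of $F$. The {\em top} of a path $Q$ is its vertex nearest the root; let $h(Q)$ consist of the top of $Q$
and its parent, if it has one. If $Q,Q'$ are not anticomplete, and the top of $Q$ is at least as deep as that of $Q'$,
then $Q'$ meets $h(Q)$.

For the first statement, choose $Q\in \mathcal{Q}$ with deepest top, discard all paths that meet $h(Q)$, and repeat. The chosen
paths are pairwise anticomplete, and the union of their sets $h(Q)$ is as required.

For the second, each set $h(Q)$ meets at most one member of $\mathcal{Q}_j$. So for $i\ne j$, at most $2R$ pairs in
$\mathcal{Q}_i\times\mathcal{Q}_j$ fail to be anticomplete. If we choose two members of each $\mathcal{Q}_i$ at random, the
expected number of such pairs chosen is at most $\binom{s}{2}\cdot 2R\cdot(2/R)^2<1$. This proves \ref{forest}.\done

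The {\em cycle rank} $r(G)$ is the least number of edges whose deletion leaves a forest; it equals $|E(G)|-|G|$ plus the number of
components. It does not increase under taking subgraphs, and deleting a vertex of degree $d\ge 1$ lowers it by at most $d-1$.
Also,
\begin{equation}
\sum_{v\in V(G)}(\deg(v)-2)\le 2r(G).\tag{$*$}
\end{equation}
The {\em core} of $G$ is obtained by repeatedly deleting vertices of degree at most one. It contains every cycle of $G$, and
has the same cycle rank.

\begin{thm}\label{compress}
Let $H$ be $s\OO$-free, and let $T\subseteq V(H)$ with $|T|\le 2$. Then there is an $s\OO$-free graph $H'$ with
$T\subseteq V(H')$ and $|H'|\le 8r(H)+18$, such that
\begin{itemize}
\item the smallest cycle-hitting sets of $H$ and $H'$ have the same size;
\item if $|T|=2$, then $H,H'$ have the same number of induced paths between the two vertices of $T$; and
\item if $H$ is $3$-sparse then so is $H'$.
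\end{itemize}
\end{thm}
\Proof
For as long as possible, delete a vertex not in $T$ of degree at most one, or contract an edge that is in no triangle and
whose ends both have degree two and are not in $T$. Let $H'$ be the result. Both operations preserve the cycle rank and
$s\OO$-freeness, and the three bullets hold; so it remains to bound $|H'|$.

Let $W$ consist of $T$ and the vertices of degree at least three in $H'$. Each component disjoint from $W$ is a triangle, and
contributes one to the cycle rank. Let the union of the other components have cycle rank $r$. It is obtained from a multigraph
on $W$, with $e$ edges say, by subdividing each edge at most twice. Since $3(|W|-2)\le 2e$ and $e\le |W|+r$, we have
$|W|\le 2r+6$ and $e\le 3r+6$, and so $|W|+2e\le 8r+18$. This proves \ref{compress}.\done

\section{Cycle-hitting sets in sparse graphs}

In this section we prove \ref{sharp}. A graph is {\em $3$-degenerate} if each non-null subgraph has a vertex of degree at most
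three. We begin by removing the dependence on $t$.

\begin{thm}\label{degenerate}
For all $s,t\ge 1$ there exists $K$ such that, if $G$ is $t$-sparse and $s\OO$-free, then there exists $W\subseteq V(G)$ with
$|W|\le K$ such that $G\setminus W$ is $3$-degenerate and has no $4$-cycle.
\end{thm}
\Proof
Let $c$ be as in \ref{bonamy}. Take a maximal collection of vertex-disjoint $4$-cycles, say $m$ of them, and let $W_1$ be the union
of their vertex sets. If $m>0$ then $m\le c\log(4m)$, by \ref{bonamy} applied to $G[W_1]$; so $m$ is bounded. The graph
$G\setminus W_1$ has no $4$-cycle.

Repeatedly delete from $G\setminus W_1$ vertices of degree at most three, and let $H$ be what remains. Suppose that $H$ is non-null,
and let $Z$ be a cycle-hitting set of $H$ with $|Z|\le c\log |H|$. At least half the vertices of the forest $H\setminus Z$ have degree
at most two in that forest, and hence have two neighbours in $Z$. No two of them have two common neighbours, and so
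$|H|\le |Z|+2\binom{|Z|}{2}\le (c\log|H|)^2$. Thus $|H|$ is bounded, and we may take $W=W_1\cup V(H)$.
This proves \ref{degenerate}.\done

Following~\cite{Bonamy}, we look for a vertex whose deletion removes a fixed proportion of the cycle rank. The point of the next
result is that the proportion has order $1/s$.

\begin{thm}\label{onevertex}
For all $s\ge 1$ there exists $r_0$ such that, if $G$ is $s\OO$-free and $3$-degenerate, with no $4$-cycle, and $r(G)\ge r_0$, then
some vertex $v$ satisfies $r(G\setminus \{v\})\le (1-\frac{1}{1100s})r(G)$.
\end{thm}
\Proof
We may assume that $G$ equals its core. Let $r=r(G)$. By \ref{compress} and \ref{bonamy}, there is a cycle-hitting set $Z$ with
$|Z|\le c\log(8r+18)$, where $c$ depends only on $s$. By choosing $r_0$ large we may assume that $r>0$ and $|Z|^2\le r/21$.

\step{1}{There are at least $r/7$ pairwise edge-disjoint cycles in $G$.}
Split each $z\in Z$ into $\deg(z)$ vertices of degree one. This makes a forest whose leaves are exactly the new vertices, and it has at
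least $r$ leaves, because deleting the edges that meet $Z$ destroys all cycles. A component with $\ell$ leaves has $\ell\ge 2$, and
contains $\lfloor \ell/2\rfloor\ge \ell/3$ edge-disjoint paths between leaves (pair up $2\lfloor \ell/2\rfloor$ leaves so as to minimize
the total length of the paths). So we obtain at least $r/3$ edge-disjoint subgraphs of $G$, each either a path between two vertices of $Z$ or a
cycle through one vertex of $Z$. Sort them into at most $|Z|^2$ classes according to their vertices in $Z$, and pair them up within classes.
There are at least $(r/3-|Z|^2)/2\ge r/7$ pairs, and the union of each pair contains a cycle. This proves (1).

\bigskip
Take $m$ edge-disjoint cycles, where $r/7\le m\le r$. Let $c(v)$ be the number of them that contain $v$, and let $\Delta=\max_v c(v)$.
Let $W$ be the set of vertices of degree at least three. For $v\in W$ we have $c(v)\le \deg(v)/2\le 3(\deg(v)-2)/2$, and so
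$\sum_{v\in W}c(v)\le 3r$ by $(*)$.

Let $e$ be the number of pairs of our cycles that are not anticomplete. The cycles in such a pair share a vertex of $W$, or are joined by an
edge of $G[W]$. Since $G[W]$ can be oriented with all out-degrees at most three,
$$m+2e\le m+\sum_{v\in W}c(v)^2+2\sum_{vw\in E(G[W])}c(v)c(w)\le r+3r\Delta+18r\Delta\le 22r\Delta.$$
By Tur\'an's theorem, $s>m^2/(22r\Delta)\ge r/(1078\Delta)$. So some vertex belongs to at least $r/(1100s)$ edge-disjoint cycles, and deleting
it lowers the cycle rank by at least that much. This proves \ref{onevertex}.\done

\noindent{\bf Proof of \ref{sharp}.}\ \
Delete the set $W$ of \ref{degenerate}; what remains has cycle rank at most $3|G|$. After at most $1100s\ln(3|G|)+1$ applications of
\ref{onevertex} the cycle rank is at most $r_0$, and then $r_0$ more vertices suffice to meet all cycles. Since $1100\ln 2<800$, this proves
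\ref{sharp}.\done

\section{Links and labels}

Let $A$ be a linearly ordered subset of $V(G)$. An {\em $A$-link} is a path $Q$ of $G\setminus A$, possibly with only one vertex, such that
there are at least two edges between $V(Q)$ and $A$. List the ends in $A$ of these edges in order, with repetitions. The {\em label} of $Q$ is the
set formed by the first two terms of the list, and so it has one or two members. We note two facts.
\begin{itemize}
\item If $Q,Q'$ are vertex-disjoint $A$-links with the same label $e$, then $G[V(Q)\cup V(Q')\cup e]$ has a cycle.
\item If $a\in A$ has a neighbour in $Q$ and is not in the label of $Q$, then $a$ is later than every vertex of the label.
\end{itemize}
Links take the place of the ``transitions'' of~\cite{NSS}. A link may have many neighbours in $A$, but the next lemma
allows us to ignore those outside its label.

\begin{thm}\label{labels}
Let $\mathcal{Q}$ be a set of $A$-links, and let $R\ge 1$. Then there are pairwise disjoint labels $e_1,\ldots,e_j$ (possibly $j=0$), with union $X$
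say, such that
\begin{itemize}
\item for $1\le i\le j$, there are $R$ pairwise anticomplete members of $\mathcal{Q}$ with label $e_i$, all anticomplete to $X\setminus e_i$; and
\item there do not exist $R$ pairwise anticomplete members of $\mathcal{Q}$ with the same label, all anticomplete to $X$.
\end{itemize}
\end{thm}
\Proof
Suppose that $e_1,\ldots,e_{i-1}$ have been chosen. Say a label is {\em available} if it is the label of $R$ pairwise anticomplete members of
$\mathcal{Q}$ that are all anticomplete to $e_1\cup\cdots\cup e_{i-1}$. If no label is available, stop. Otherwise let $e_i$ be an available label whose last
vertex is as late as possible, and let $\mathcal{Q}_i$ be a corresponding set of $R$ links.

Let $i<i'$. The members of $\mathcal{Q}_{i'}$ are anticomplete to $e_i$, and so $e_i\cap e_{i'}=\emptyset$; in particular the process stops. Moreover,
$e_{i'}$ was available when $e_i$ was chosen, so no vertex of $e_{i'}$ is later than the last vertex of $e_i$. By the second fact above, the members of
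$\mathcal{Q}_i$ are anticomplete to $e_{i'}$. This proves \ref{labels}.\done

Our first application is the following. When we use it, $S$ will be part of the path that we are describing.

\begin{thm}\label{rank}
For all $s,t\ge 1$ there exists $K$ with the following property. Let $G$ be $t$-sparse and $s\OO$-free, let $n\ge \max(|G|,2)$, and let $S\subseteq V(G)$
induce a subgraph of maximum degree at most two. Then there exist $Y\subseteq S$ and $D\subseteq V(G)\setminus S$ such that
$$|Y|\le 52s,\qquad |D|\le 800s\log n+K,\qquad r\big(G\setminus (N[Y]\cup D)\big)\le K\log^3 n.$$
\end{thm}
\Proof
In this proof, implied constants depend only on $s,t$. Let $W$ be as in \ref{degenerate}. By \ref{sharp} there is a cycle-hitting set $Z_0\supseteq W$ with
$|Z_0|\le 800s\log n+O(1)$. Let $F=G\setminus Z_0$ and $Z=Z_0\cap S$, and order $Z$ so that the vertices of $W\cap S$ come first. Let $R=4s^2$, and apply
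\ref{labels} to the set of all $Z$-links contained in $F$. This gives labels $e_1,\ldots,e_j$, with union $Y_1$ say.

\step{1}{$|Y_1|\le 10s$.}
Suppose that $j\ge 5s$. Each $e_i$ has at most four neighbours in $S$, so some $s$ of these labels are pairwise anticomplete. For each of them we have
$R$ links as in the first bullet of \ref{labels}, and by \ref{forest} we can choose two for each label so that the $2s$ links are pairwise anticomplete. Each label
together with its two links induces a subgraph with a cycle, and these $s$ subgraphs are pairwise anticomplete, a contradiction. This proves (1).

\bigskip
Let $F'=F\setminus N(Y_1)$. By the second bullet of \ref{labels} and the first of \ref{forest}, for each label there is a set of at most $2R$ vertices of $F'$ that
meets all links in $F'$ with that label. Let $B$ be the union of these sets; so $|B|\le 2R|Z|^2$. A vertex of $F'$ with at least two neighbours in $W\cap S$ is itself a link,
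with label included in $W$, and so there are at most $2R|W|^2$ such vertices. Let $D_1$ be the set of those that are not in $S$, and let
$$G'=G\setminus\big(N[Y_1]\cup (Z_0\setminus S)\cup D_1\big).$$

\step{2}{Every $m$-vertex subgraph of $G'$ has at most $5m$ edges.}
We have $W\cap V(G')\subseteq S$. A vertex of $G'$ in $S$ has at most two neighbours in this set, and a vertex of $G'$ not in $S$ belongs to $V(F')\setminus D_1$ and
so has at most one. Since $G\setminus W$ is $3$-degenerate, this proves (2).

\bigskip
A {\em piece} is a component of $G'\setminus (Z\cup B)$. A piece is a tree of $F'$ that contains no link, and so at most one edge joins it to $Z$.
For $z\in Z$ and $b\in B$, a {\em $(z,b)$-spoke} is a piece with exactly two edges of $G'$ leaving it, one to $z$ and one to $b$. Say $\{z,b\}$ is {\em doubled}
if there are at least two $(z,b)$-spokes. Take a maximal collection of pairwise disjoint doubled pairs, say $h$ of them, and let $M$ be their union.

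\step{3}{$|M|\le 42s$.}
By (2), $G[M]$ has at most $10h$ edges, so by Tur\'an's theorem at least $h/21$ of the pairs are pairwise anticomplete. Each of these, with two of its spokes,
induces a subgraph with a cycle, and these subgraphs are pairwise anticomplete. So $h<21s$. This proves (3).

\step{4}{$r(G'\setminus M)\le |Z|+|B|+2|Z||B|$.}
Every cycle of $G'\setminus M$ meets $Z$, so it is enough to count the edges that have an end in $Z$ and belong to a cycle of $G'\setminus M$. At most $|Z|$ of them have
both ends in $Z$, and at most $|Z||B|$ have an end in $B$. The others go to distinct pieces, and each of these pieces has a neighbour in $B\cap V(G'\setminus M)$.
Since $F$ is a forest, at most $|B|$ pieces have two or more edges to $B$. The remaining pieces are $(z,b)$-spokes with $z,b\notin M$, and from the maximality of our
collection there is at most one for each pair $(z,b)$. This proves (4).

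\bigskip
Let $Y=Y_1\cup (M\cap S)$ and $D=(Z_0\setminus S)\cup D_1\cup (M\setminus S)$. These have the required sizes, and $G\setminus (N[Y]\cup D)$ is a subgraph of
$G'\setminus M$. Since $|Z|=O(\log n)$ and $|B|=O(\log^2n)$, the result follows from (4). This proves \ref{rank}.\done

\section{Merging sparse sets}

Now we turn to graphs that are not sparse. We need a theorem of Ding, Seymour and Winkler~\cite{DSW}:

\begin{thm}\label{dsw}
For all integers $a,b\ge 1$ there exists $M$ with the following property. Let $\mathcal{E}$ be a finite set of nonempty finite sets, no $a$ of them pairwise disjoint.
Suppose that there do not exist $E_1,\ldots,E_b\in \mathcal{E}$ such that for all $i<j$, some element belongs to $E_i$ and $E_j$ and to none of the other $b-2$ sets.
Then some set of at most $M$ elements meets every member of $\mathcal{E}$.
\end{thm}

The number $M$ is too large to appear in our exponent. We use it only to reach a set of bounded size, and then apply \ref{labels} to obtain a linear bound.

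\begin{thm}\label{bipartite}
For all $s\ge 1$ there exists $t_0$ such that, if $G$ is $s\OO$-free and has a bipartition $(A,B)$, then there exists $X\subseteq A$ with $|X|\le 2\nu(G)$
such that $G\setminus N(X)$ is $t_0$-sparse.
\end{thm}
\Proof
Let $M\ge 1$ be an integer satisfying \ref{dsw} with $a=s$ and $b=9s$, and let $t_0=2M^2+3$.

\step{1}{For every $A'\subseteq A$ there exists $X'\subseteq A'$ with $|X'|\le M$ such that $G[A'\cup (B\setminus N(X'))]$ has no $4$-cycle.}
Let $\mathcal{E}$ consist of the sets $N(B')\cap A'$, where $B'$ ranges over the pairs of vertices in $B$ with at least two common neighbours in $A'$.
Any subset of $A'$ that meets all members of $\mathcal{E}$ will do, so we check the hypotheses of \ref{dsw}. If $s$ members of $\mathcal{E}$ were pairwise disjoint, there would be
$s$ pairwise anticomplete $4$-cycles.

Suppose that $E_i=N(B_i)\cap A'$ $(1\le i\le 9s)$ are members of $\mathcal{E}$, and that for all $i<j$ some vertex $a_{ij}$ belongs to $E_i,E_j$ and to none of the others.
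For a set $I$ of nine indices, let $G_I$ be induced on the $36$ vertices $a_{ij}$ with $i,j\in I$, together with their neighbours in $\bigcup_{i\in I}B_i$. Thus $|G_I|\le 36+18$.
If $a_{ij}$ has only one neighbour in $G_I$, then this neighbour belongs to $B_i$ and $B_j$ and to no other $B_l$, and so it determines $\{i,j\}$. Hence at most $18$ of the
vertices $a_{ij}$ have degree one in $G_I$, and the rest have degree at least two. So $G_I$ has at least $54$ edges, and therefore has a cycle.

If $I,J$ are disjoint, then no vertex of $G_I$ in $A$ has a neighbour in $\bigcup_{l\in J}B_l$, and vice versa; and since $G_I$ has no isolated vertex, it follows that $G_I,G_J$ are
anticomplete. Taking $s$ disjoint sets $I$ gives a contradiction. This proves (1).

\bigskip
Let $X_1$ be given by (1) with $A'=A$, and let $X_2$ be given by (1) with $A'=A\setminus X_1$. Order $A_0=X_1\cup X_2$ arbitrarily, and apply \ref{labels}, with $R=2$, to the set of
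one-vertex $A_0$-links. We obtain labels $e_1,\ldots,e_j$ with union $X$. The first bullet of \ref{labels} gives $j$ pairwise anticomplete $4$-cycles, since $A,B$ are stable, and so
$|X|\le 2\nu(G)$. By the second bullet, at most $\binom{2M}{2}\le 2M^2$ vertices of $B\setminus N(X)$ have two or more neighbours in $A_0$.

Suppose that $G\setminus N(X)$ has a $K_{t_0,t_0}$ subgraph. Three of its vertices in $B$ have at most one neighbour in $A_0$; so for some $i\in \{1,2\}$, two of them have no neighbour
in $X_i$. These two have at least $t_0-M\ge 2$ common neighbours in $A\setminus X_1$, contrary to the choice of $X_i$. This proves \ref{bipartite}.\done

We deduce:

\begin{thm}\label{merge}
For all $s,t\ge 1$ there exists $t'\ge t$ with the following property. Let $G$ be $s\OO$-free, and let $(A,B)$ be a partition of $V(G)$ such that $G[A],G[B]$ are $t$-sparse.
Then there exists $X\subseteq A$ with $|X|\le 32\nu(G)$ such that $G[A\cup (B\setminus N(X))]$ is $t'$-sparse.
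\end{thm}
\Proof
Let $K$ be as in \ref{degenerate} and $t_0$ as in \ref{bipartite}; and let $t_1=\max(t,t_0)$ and $t'=2K+8t_1$. Since $3$-degenerate graphs are $4$-colourable, there are stable sets
$A_1,\ldots,A_4\subseteq A$ and $B_1,\ldots,B_4\subseteq B$ that together contain all but at most $2K$ vertices. Apply \ref{bipartite} to each of the sixteen graphs $G[A_i\cup B_j]$, and let
$X\subseteq A$ be the union of the sets obtained.

Suppose that $G[A\cup (B\setminus N(X))]$ has a $K_{t',t'}$ subgraph. Each of its sides has $t_1$ vertices in one of the eight stable sets. These two stable sets are not both in $A$ or both in $B$,
since $t_1\ge t$. But then some $G[A_i\cup (B_j\setminus N(X))]$ is not $t_0$-sparse, a contradiction. This proves \ref{merge}.\done

If $V(G)$ is linearly ordered and $X\subseteq V(G)$, let $U(X)$ be the set of all $v\in V(G)\setminus X$ such that no neighbour of $v$ in $X$ is earlier than $v$. Enlarging $X$ can only
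make $U(X)$ smaller. The next result is the main step, and the only source of the factor $\log s$.

\begin{thm}\label{ordered}
For all integers $s>k\ge 0$ there exists $t$ with the following property. Let $G$ be $s\OO$-free, with $\nu(G)\le k$, and let $V(G)$ be linearly ordered. Then there exists
$X\subseteq V(G)$ with $|X|\le 40k\lceil \log(k+1)\rceil$ such that $G[U(X)]$ is $t$-sparse.
\end{thm}
\Proof
If $k=0$ we take $X=\emptyset$ and $t=2$, so we assume that $k\ge 1$. Let $h=\lceil \log(k+1)\rceil$. Let us say $X$ is {\em $(m,t)$-good} if $V(G)$ can be partitioned into $m$ intervals $I$ of
the order, some possibly empty, such that each $G[U(X)\cap I]$ is $t$-sparse.

\step{1}{There is a $(2^h,2)$-good set of size at most $4k$.}
This step is a form of Le's argument. Start with $X=\emptyset$ and an empty interval $I$, and add the vertices to $I$ in order. If adding $v$ creates a $4$-cycle in $G[U(X)\cap I]$, put its four vertices
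into $X$, close the interval, and start a new one. Since $v$ is now in $X$, the closed interval has no $4$-cycle within $U(X)$. The $4$-cycles selected are pairwise anticomplete, so there are at most $k$
of them, and at most $k+1\le 2^h$ intervals. This proves (1).

\step{2}{If $X$ is $(2m,t)$-good, then by adding at most $36k$ vertices we can make it $(m,t')$-good, where $t'$ is as in \ref{merge}.}
Let the intervals be $I_1,\ldots,I_{2m}$ in order. For $i=1,\ldots,m$ in turn, we do the following. With the current set $X$, let $A=U(X)\cap I_{2i-1}$ and $B=U(X)\cap I_{2i}$, and let
$k_i=\nu(G[A\cup B])$. Choose a set $\mathcal{C}_i$ of $k_i$ pairwise anticomplete $4$-cycles of $G[A\cup B]$, and let $X_i\subseteq A$ be given by \ref{merge} applied to $G[A\cup B]$. Add to $X$ the set $X_i$
and the vertices of the cycles in $\mathcal{C}_i$; this is at most $36k_i$ vertices.

Every vertex of $X_i$ is earlier than every vertex of $B$. So from now on $U(X)\cap (I_{2i-1}\cup I_{2i})$ is a subset of $A\cup (B\setminus N(X_i))$, and induces a $t'$-sparse graph.

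If $i<j$, then at the time $\mathcal{C}_j$ is chosen, its cycles lie in $U(X)$, while those of $\mathcal{C}_i$ lie in $X$ and in earlier intervals. Hence all the cycles in
$\mathcal{C}_1\cup\cdots\cup\mathcal{C}_m$ are pairwise anticomplete, and $k_1+\cdots+k_m\le k$. This proves (2).

\bigskip
From (1) and $h$ applications of (2), we obtain a $(1,t)$-good set of size at most $4k+36kh\le 40kh$, where $t$ depends only on $s,k$. This proves \ref{ordered}.\done

\section{Rebuilding a path}

Fix $s\ge 1$. For real $m\ge 1$, let $p(m)$ be the largest number of induced paths in an $s\OO$-free graph with at most $m$ vertices. Let us say $G$ is {\em $(x,t)$-tame} if for every linear order of
$V(G)$ there is a set $X$ with $|X|\le x$ such that $G[U(X)]$ is $t$-sparse. The random choice of vertices in the next proof is adapted from an algorithm of Becker, Bar-Yehuda and Geiger~\cite{BBG}
for finding cycle-hitting sets.

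\begin{thm}\label{count}
For all integers $x\ge 0$ and $s,t\ge 1$ there exists $K\ge 1$ such that, if $G$ is $s\OO$-free and $(x,t)$-tame, with $n\ge 2$ vertices, then the number of induced paths in $G$ is at most
$$K\,n^{7x+2120s+2}\,p(K\log^3n)^K.$$
\end{thm}
\Proof
Let $K_1$ be the constant of \ref{rank}, and let $z=800s\log n+K_1$ and $\rho=K_1\log^3n$.

Let $P$ be an induced path, with vertices $p_1,\ldots,p_\ell$ in order. For $v\in V(G)$, let $\tau(v)$ be the least $i$ such that $v$ is equal or adjacent to $p_i$, or $\ell+1$ if there is no such $i$.
Order $V(G)$ so that $\tau$ is non-increasing, and choose $X$ with $|X|\le x$ such that $U=U(X)$ induces a $t$-sparse graph. By \ref{rank} applied to $G[U]$ and $V(P)\cap U$, there exist $Y\subseteq V(P)$ and
$D\subseteq U\setminus V(P)$, with $|Y|\le 52s$ and $|D|\le z$, such that $G[U\setminus (N[Y]\cup D)]$ has cycle rank at most $\rho$.

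Say $i\in \{1,\ldots,\ell\}$ is {\em marked} if $p_i\in N[Y]$, or $i\in \{\tau(w),\tau(w)+1\}$ for some $w\in X$. At most $\mu=2x+156s$ indices are marked. A {\em gap} is a maximal nonempty interval
$[a,b]$ of unmarked indices; there are at most $\mu+1$ gaps. For each gap $[a,b]$, let $X_b=\{w\in X:\tau(w)>b\}$, which is an initial segment of $X$, and let
$$H_{a,b}=G\setminus N\big[\{p_i:i\le a-2\}\cup X_b\cup Y\big].$$

\step{1}{For each gap $[a,b]$, we have $\{p_a,\ldots,p_b\}\subseteq V(H_{a,b})\subseteq U\setminus N[Y]$.}
The first inclusion holds because $P$ is induced, $X_b$ is anticomplete to $\{p_1,\ldots,p_b\}$, and $a,\ldots,b$ are unmarked. For the second, let $v\in V(H_{a,b})$; so $\tau(v)\ge a-1$.
Suppose that $v\notin U$. Then $v$ is equal or adjacent to some $w\in X$ with $\tau(w)\ge \tau(v)\ge a-1$. Neither $\tau(w)$ nor $\tau(w)+1$ belongs to the gap, and so $\tau(w)>b$.
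But then $v\in N[X_b]$, a contradiction. This proves (1).

\bigskip
The {\em record} of $P$ consists of the ordered set $X$, the set $Y$, and the sequence obtained from $p_1,\ldots,p_\ell$ by replacing $p_a,\ldots,p_b$ with the triple $(p_a,p_b,|X_b|)$, for each gap $[a,b]$.
A record names at most
$$x+52s+\mu+2(\mu+1)=7x+520s+2$$
vertices, and so there are at most $K_2n^{7x+520s+2}$ different records, where $K_2$ depends only on $s,x$.

Given a record, we try to rebuild the path by the following random procedure. We keep a set $D'$, initially empty, and read the sequence from the start. A term that is a vertex is appended to the path.
When we reach a triple, we compute the corresponding graph $H=H_{a,b}$ from the record and the path built so far, and then proceed as follows.
\begin{itemize}
\item While $r(H\setminus D')>2(\rho+z)$, choose a vertex $v$ of the core $J$ of $H\setminus D'$, with probability proportional to $\deg_J(v)-2$, and add it to $D'$.
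\item Then choose uniformly an induced path of $H\setminus D'$ from the first vertex of the triple to the second, and append it.
\end{itemize}
The set $D'$ is kept from one gap to the next. If an instruction cannot be carried out, the procedure fails. Let $q=p(16(\rho+z)+18)$.

\step{2}{Given the record of $P$, the procedure outputs $P$ with probability at least $4^{-z}q^{-(\mu+1)}$.}
Say the procedure is {\em on course} if $D'\subseteq D$ and the path built so far is an initial part of $P$. Suppose that it is on course and is about to choose a vertex of $J$, and let $r=r(J)>2(\rho+z)$.
By (1), $r(J\setminus D)\le \rho$, and so
$$\sum_{v\in D\cap V(J)}(\deg_J(v)-1)\ge r-\rho.$$
Hence the sum of $\deg_J(v)-2$ over $D\cap V(J)$ is at least $r-\rho-z\ge r/2$. By $(*)$ the sum over $V(J)$ is at most $2r$, and so the procedure stays on course with probability at least $1/4$.
In particular, such a choice is only made when $D'\ne D$; so in the whole procedure at most $|D|\le z$ such choices are made while it is on course.

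Suppose instead that it is on course and is about to choose a path. By (1), and since $D\cap V(P)=\emptyset$, the subpath $p_a,\ldots,p_b$ is one of the candidates; and by \ref{compress} there are at most $q$ candidates.
There are at most $\mu+1$ choices of this kind. Multiplying the conditional probabilities proves (2).

\bigskip
The procedure depends only on $G$ and the record, so by (2), at most $4^zq^{\mu+1}$ induced paths have the same record. Since $4^z=4^{K_1}n^{1600s}$, this proves \ref{count}.\done

\noindent{\bf Proof of \ref{precise}.}\ \
First we need that $p(n)\le n^c$ for some $c$ depending only on $s$. This is \ref{old}, but it also follows from what we have proved. By \ref{ordered} (with $k=s-1$) and \ref{count}, there exist $K,d_0\ge 1$ such that
$p(n)\le Kn^{d_0}p(K\log^3n)^K$ for all integers $n\ge 2$. Choose $n_0\ge \max(K,2)$ such that $(K\log^3n)^K\le n^{1/2}$ for all $n\ge n_0$, and choose $c\ge 2d_0+2$ such that $p(n)\le n^c$ for all $n\le n_0$.
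For $n>n_0$, induction gives $p(n)\le n^{1+d_0+c/2}\le n^c$.

Consequently the last factor in the bound of \ref{count} is at most a constant times a power of $\log n$, and so is at most a constant times $n$. Thus an $(x,t)$-tame $s\OO$-free graph $G$ has at most
$K'|G|^{7x+2120s+3}$ induced paths, where $K'$ depends only on $s,t,x$. If $\nu(G)\le k$ we may take $x=40k\lceil \log(k+1)\rceil$, by \ref{ordered}; and if $G$ is $t$-sparse we may take $x=0$.
This proves \ref{precise}, and hence \ref{main}.\done

\section{Lower bounds, and the algorithm}

\noindent{\bf Proof of \ref{lower}.}\ \
Let $q\ge 2$. Take a sequence of disjoint stable sets, with sizes $q,1$, followed by $s-1$ repetitions of $q,q,q,q,1$, followed by $q$; and join each set completely to the next. This graph has $(4s-2)q+s$ vertices.
Choosing one vertex from each set gives an induced path, so there are at least $q^{4s-2}$ induced paths.

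The edges that meet the sets of size one form a forest. So every cycle has an edge within one of the $s-1$ runs of four consecutive sets of size $q$. No two edges within the same run are anticomplete, and hence the graph
is $s\OO$-free.

For the second statement, take vertices $v_1,\ldots,v_{2s-1}$, join $v_i,v_{i+1}$ by $q$ internally disjoint paths of length three for each $i$, and attach $q$ new leaves to $v_1$ and $q$ more to $v_{2s-1}$. There is no $4$-cycle,
and every cycle contains two of $v_1,\ldots,v_{2s-1}$, so the graph is $s\OO$-free. It has $O(sq)$ vertices and at least $q^{2s}$ induced paths. This proves \ref{lower}.\done

\noindent{\bf Proof of \ref{alg}.}\ \
A {\em system} is a sequence of at most $s$ pairwise anticomplete induced paths, each with a direction.

\step{1}{An $(s+1)\OO$-free graph $H$ has at most $K|H|^{O(s\log s)}$ systems, where $K$ depends only on $s$.}
Fix the number of paths and their ends; there are at most $(s+1)|H|^{2s}$ ways to do so. For each two consecutive paths, add a new vertex adjacent just to the last vertex of one and the first vertex of the next. The new graph is
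$2s\OO$-free, and different systems with these ends extend to different induced paths in it. So (1) follows from \ref{main}.

\bigskip
Removing the last vertex of a system leaves a system. So the systems of a graph can be listed by backtracking, in polynomial time per system. If there are $s$ pairwise anticomplete cycles then they can be chosen induced, and
deleting one vertex from each leaves a system. Thus we can search for such cycles by trying, for each system of $s$ paths, all ways to add one vertex to each path.

Let $G_i$ be the subgraph induced on the first $i$ vertices of $G$. We run this search on $G_1,G_2,\ldots$ in turn, stopping as soon as it succeeds. If $G_i$ is searched then $G_{i-1}$ is $s\OO$-free, and so $G_i$ is
$(s+1)\OO$-free. By (1), the running time is as claimed.

For the lower bound, given a graph $H$, replace each vertex by a triangle, and join two triangles completely when the corresponding vertices are adjacent. The new graph has $s$ pairwise anticomplete cycles if and only if $H$ has
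a stable set of size $s$. Chen, Huang, Kanj and Xia~\cite{CHKX} showed that the latter cannot be decided in time $f(s)|H|^{o(s)}$ unless the exponential time hypothesis fails. This proves \ref{alg}.\done

We do not know whether the bound on $|X|$ in \ref{ordered} can be replaced by $O(s)$. If it can, then \ref{count} gives exponent $O(s)$ in both \ref{main} and \ref{alg}, matching the lower bounds.

\end{document}
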